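\documentclass[preprint,aps,nofootinbib,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\thesection{\arabic{section}}
\renewcommand\thesubsection{\arabic{subsection}}
\makeatletter
\def\p@subsection{\thesection.}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cut}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\QDS}{Q^{\rm DS}}
\newcommand{\mh}{\widehat m}
\newcommand{\cb}{\underline c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Cross-Section Continuity and the Uniqueness of Charges at Null Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Paraizo, Wald, Wang, Wang and Yau proposed that angular momentum at null infinity should depend continuously on the cross-section, and they tested three definitions. We find all local, covariant BMS charges that pass this test, with no bound on their order or nonlinearity. They form a three-dimensional space. The Dray-Streubel charge is the only one that is parity even, vanishes in Minkowski spacetime and gives the Schwarzschild mass. Among nonlocal definitions, we show that the Chen-Wang-Yau (CWY) center of mass is discontinuous at every radiating cross-section, whereas the CWY angular momentum and a later variant of the center of mass are Lipschitz in the $L^1$ norm. Finally, we construct an angular momentum that is continuous, is free of supertranslation ambiguity and, unlike that of CWY, equals the Komar integral on non-axisymmetric cross-sections of axisymmetric spacetimes. It is defined whenever the luminosity is less than one quarter of the Planck luminosity.
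\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The energy that an isolated system loses to gravitational radiation is measured unambiguously by the Bondi mass. Angular momentum is harder to pin down, because the Bondi-Metzner-Sachs (BMS) group contains an infinite-dimensional family of rotation subgroups, related by supertranslations. Where the news vanishes, the shear selects a Poincar\'e subgroup \cite{NP}. Because of the memory effect, however, the subgroups selected before and after a burst of radiation generally differ.

Existing definitions deal with this in two ways. Those of the first kind assign a charge to every BMS generator by integrating a local density. The standard example is due to Dray and Streubel (DS) \cite{DS}, and Comp\`ere and Nichols (CN) \cite{CN} have embedded it in a one-parameter family. Those of the second kind let the fields on each cross-section decide which generators count as rotations and boosts there. The Chen-Wang-Yau (CWY) angular momentum and center of mass \cite{KWY,CWWY1} are of this kind.

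Chen, Paraizo, Wald, Wang, Wang and Yau \cite{CPW} proposed a test for both kinds, called cross-section continuity: a uniformly small deformation of the cross-section should change the charge only slightly. They showed that the DS and CWY angular momenta pass and that the other members of the CN family fail. Their work leaves three problems open. First, they ask whether DS is the only viable definition of its kind, but they exclude only one family of competitors. Second, they treat rotations but not boosts. Third, they point out that the CWY angular momentum need not be conserved in a radiating axisymmetric spacetime, a defect also stressed by Ashtekar and Khera \cite{AK}.

The known arguments for uniqueness of the DS charges start from the symplectic structure of general relativity, and then impose covariance and conditions on the flux or on stationary solutions \cite{AS,WZ,GPS,RS,ASp}. We use no symplectic structure and do not assume that a flux exists. In this respect our approach is closer to that of Chru\'sciel, Jezierski and MacCallum \cite{CJM}, who characterized the Bondi mass by its monotonicity.

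This paper addresses all three problems. Section \ref{defs} fixes notation and recalls the definitions. Section \ref{local} shows that the local covariant charges form a nine-dimensional space, that the continuous ones form a three-dimensional subspace, and that parity and normalization then leave only DS. Section \ref{cwy} strengthens the continuity theorem of \cite{CPW} from the uniform norm to the $L^1$ norm and extends it to the boost charges of \cite{CWWY2}. It also shows that the original CWY center of mass fails the test. Section \ref{killing} gives a continuous definition of the second kind that reproduces the charge of every exact Killing field, under an explicit bound on the news.

\section{The DS and CWY Charges}
\label{defs}

We use the Bondi-frame conventions of \cite{FN,CPW}. The unit round metric is $q_{AB}$, its derivative operator is $D_A$, and integrals are over the unit sphere. The shear is $C_{AB}$, the news is $N_{AB}=\partial_uC_{AB}$, and the mass and angular momentum aspects are $m$ and $N_A$. Without indices, $N$ always means the news. By \emph{data} we mean smooth fields $(C,m,N_A)$ that obey the vacuum evolution equations for $m$ and $N_A$. Thus $C(u,x)$ is arbitrary, as are $m$ and $N_A$ on one cross-section.

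A BMS generator is a vector field
\begin{equation}
\xi=(T,Y)=(T+\tfrac12u\psi)\,\partial_u+Y^A\partial_A,\qquad \psi=D_AY^A,
\end{equation}
where $T$ is a function on the sphere and $Y$ is a conformal Killing field. For functions $f$ and symmetric trace-free tensors $A,A'$ we define
\begin{gather*}
(Sf)_{AB}=D_AD_Bf-\tfrac12q_{AB}D^2f,\qquad P=D^2(D^2+2),\qquad \ip{A}{A'}=\int A^{AB}A'_{AB},\\
\delta_Yf=Y^AD_Af-\tfrac12\psi f,\qquad \delta_YA=\pounds_YA-\tfrac12\psi A,\\
(\star Y)_A=\epsilon_{BA}Y^B,\qquad (\star A)_{AB}=\epsilon_{EA}A^E{}_B .
\end{gather*}
We also write $|A|^2=A^{AB}A_{AB}$. The map $Y\mapsto\star Y$ exchanges rotations and boosts.

We will use the following standard facts. The operator $\delta_Y$ commutes with $S$ and $\star$. Both $\delta_Y$ and $\star$ are antisymmetric with respect to $\ip{\cdot}{\cdot}$. The kernel of $S$ consists of the harmonics with $\ell\le1$, and $D^AD^B(Sf)_{AB}=\frac12Pf$. It follows from the antisymmetry of $\delta_Y$, and from the orthogonality of electric and magnetic tensors, that
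\begin{equation}
\int(\delta_Yf)\,Pf=2\ip{\delta_YSf}{Sf}=0,\qquad \ip{Sf}{\star Sg}=0 .
\label{null}
\end{equation}
Finally, the shear decomposes uniquely as $C=Sc-\star S\cb$, where $c$ and $\cb$ have no $\ell\le1$ part. We write $c=\G C$, so that $\cb=\G\star C$.

A frame is \emph{adapted} to a cross-section $\cut$ if $\cut$ is its surface of zero retarded time. For the cross-section $u=f(x)$, the frame $u'=u-f$ is adapted. Let a subscript $f$ denote evaluation at $u=f(x)$, and let $\mh=m-\frac14D^AD^BC_{AB}$. On the cross-section we have \cite{CWWY3}
\begin{equation}
T'=T-\delta_Yf,\qquad C'=C_f-2Sf,\qquad N'=N_f,\qquad \mh'=\mh_f+\tfrac14Pf,
\label{trans}
\end{equation}
and hence
\begin{equation}
m'=\mh_f+\tfrac14D^AD^B(C_f)_{AB}=\mh_f+\tfrac18P\,\G C_f .
\label{mprime}
\end{equation}
All the primed fields, including $N'_A$, are polynomials in the derivatives of $f$ with coefficients that are smooth in $(f,x)$ \cite[Theorem 1.1]{CWWY3}.

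Two frames adapted to the same cross-section differ by a Lorentz transformation, that is, by a map $\varphi$ of the sphere with $\varphi^*q=K^2q$. By the same theorem, the fields on the cross-section then transform homogeneously:
\begin{equation}
\begin{gathered}
T\to K^{-1}\varphi^*T,\qquad Y\to\varphi^*Y,\qquad \partial_u^kC\to K^{k-1}\varphi^*\partial_u^kC,\\
m\to K^3\varphi^*m,\qquad N_A\to K^2\varphi^*N_A .
\end{gathered}
\label{lorentz}
\end{equation}

In an adapted frame, the DS charge is \cite{FN,GPS}
\begin{equation}
\QDS[\xi]=\frac1{8\pi}\int(2Tm+Y^AN_A)-\frac1{64\pi}B(\star Y),\qquad B(Y)\equiv\ip{\star C}{\delta_YC}.
\label{ds}
\end{equation}
This is the usual formula, since an integration by parts gives
\[
B(\star Y)=2\int Y^A\Big(C_{AB}D_EC^{BE}+\tfrac14D_A|C|^2\Big).
\]
The CN family is obtained by multiplying the last term of $\QDS$ by a constant $\alpha$. The DS charge has a flux \cite{AS,WZ,GPS}:
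\begin{equation}
\QDS[\xi]\big|_{u=f}-\QDS[\xi]\big|_{u=0}=-\frac1{32\pi}\int\!\!\int_0^fN^{AB}\Delta_\xi C_{AB}\,du,
\label{flux}
\end{equation}
where
\begin{equation}
\Delta_\xi C=(T+\tfrac12u\psi)N+\delta_YC-2ST
\label{Delta}
\end{equation}
is the variation of the shear under $\xi$.

Let $R(Y)$ denote the expression (\ref{ds}) in an adapted frame with the $T$ term left out. Again in an adapted frame, define
\begin{equation}
J^{\rm CWY}(Y)=R(Y)+\frac1{8\pi}\int m\,\delta_Yc .
\label{jcwy}
\end{equation}
When $Y$ is a rotation, this is the CWY angular momentum. For a boost $Y=DX$, with $X$ an $\ell=1$ harmonic, the CWY center of mass \cite{KWY,CWWY1} is
\begin{equation}
Z^{\rm CWY}(X)=J^{\rm CWY}(DX)+\frac1{8\pi}\int\Big[2m\,\delta_{\star DX}\cb-\frac1{16}X\,\big|D(D^2+2)\cb\big|^2\Big].
\label{com}
\end{equation}
The two terms containing $\cb$ were later dropped in \cite{CWWY2} for the sake of boost covariance, leaving $J^{\rm CWY}(DX)$.

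Following \cite{CPW}, we call a quantity \emph{continuous} at $u=f$ if its values on smooth cross-sections $u=f_n$ converge to its value on $u=f$ whenever $f_n\to f$ uniformly. The data and the generator are held fixed. A \emph{slab} is a set of cross-sections of the form $\{f:|f|\le U\}$. Constants in estimates may depend on the slab, the data and the generator.

\section{Failure of Cross-Section Continuity for All but Three Local Charges}
\label{local}

A \emph{local charge} is a quantity $Q[\xi]=\int\mathcal L$, evaluated in a frame adapted to the cross-section, with the following two properties.
\begin{itemize}
\item The density $\mathcal L$ is linear in $T$, $Y$ and their derivatives. Its coefficients are smooth functions of $x^A$ and of finitely many angular derivatives of the fields
\[
\phi=(C,\partial_uC,\dots,\partial_u^kC,m,N_A).
\]
\item The value of $Q[\xi]$ is the same in all adapted frames of a given orientation.
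\end{itemize}
Time derivatives of $m$ and $N_A$ are allowed implicitly, since the evolution equations eliminate them. We do not assume that $\mathcal L$ is polynomial or has a given physical dimension, and $\mathcal L$ itself need not be covariant.

Two examples besides $\QDS$ are
\begin{equation}
Q^{\rm M}[\xi]=\frac1{4\pi}\int T\mh,\qquad Q^\star[\xi]=B(Y)-4\ip{ST}{\star C}.
\end{equation}
For supertranslations these are, up to normalization, Moreschi's supermomentum \cite{Mor} and the dual supermomentum \cite{GGP,OS}.

\begin{theorem}\label{unique}
A local charge is continuous, for all data, generators and cross-sections, if and only if it is a linear combination of $\QDS$, $Q^{\rm M}$ and $Q^\star$. In particular, $\QDS$ is the only continuous local charge that is independent of the orientation of the sphere, vanishes in Minkowski spacetime, and gives the Schwarzschild solution an energy equal to its mass.
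\end{theorem}

The proof has three steps. We first turn continuity into a condition on the second variation. We then list all local charges, and finally apply the condition to the list.

\subsection{Continuity implies a flux}

It was noted in \cite{CPW} that a charge with a flux is continuous. The next lemma includes the converse. Its test functions generalize those of \cite{CPW}, and it is in the spirit of the characterization of weakly continuous functionals as null Lagrangians \cite{BCO}.

\begin{lemma}\label{second}
Let $F(f)=\int L$, where $L$ is a polynomial in the derivatives of $f$ with coefficients smooth in $(f,x)$.
\begin{enumerate}
\item[(a)] If $F$ is continuous at $f_0$, then its second variation at $f_0$ has the form $g\mapsto\int\rho\,g^2$ for some function $\rho$.
\item[(b)] $F$ is continuous everywhere if and only if $F(f)=F(0)+\int\!\int_0^f\mathcal F(u,x)\,du$ for some smooth $\mathcal F$.
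\end{enumerate}
\end{lemma}

\begin{proof}
The second variation is $\int g\,\mathcal Jg$, where $\mathcal J$ is a real symmetric differential operator. Suppose that its order $r$ is positive. Symmetry forces $r$ to be even, so $r\ge2$. Choose a local coordinate $\vartheta$ and a cutoff $\chi\neq0$ such that the principal symbol $p(x,D\vartheta)$ has a fixed sign on the support of $\chi$. Put
\begin{equation}
g_n=\frac1n\,\chi\sin(n\vartheta).
\label{gn}
\end{equation}
Then
\[
\int g_n\mathcal Jg_n=n^{r-2}\Big[\frac12\int p\,\chi^2+o(1)\Big],
\]
which does not tend to zero.

Now evaluate $L$ on $f_0+tg_n$ with $|t|\le1$. The finitely many monomials in the derivatives are $O(n^d)$ for some $d$. Expand their coefficients in $tg_n$ to order $d+2$. The remainders are $O(n^{-d-3})$, so
\[
F(f_0+tg_n)-F(f_0)=\pi_n(t)+o(1)
\]
uniformly in $t$. Here $\pi_n$ is a polynomial whose degree is bounded independently of $n$, and whose $t^2$ coefficient is $\frac12\int g_n\mathcal Jg_n$. By continuity, $\pi_n\to0$ uniformly on $[-1,1]$. All its coefficients therefore tend to zero. This contradiction proves (a).

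The operator $\mathcal J$ is the linearization of the Euler-Lagrange expression of $F$. If it has order zero at every $f_0$, that expression does not depend on derivatives of $f$, so it has the form $\mathcal F(f(x),x)$. Integrating along the path $tf$ gives the formula in (b). The other direction of (b) is immediate.
\end{proof}

Any density of the form $a(f,x)+b^A(f,x)D_Af$ has a flux, namely $\mathcal F=\partial_ua-D_Ab^A$. This settles the ``if'' part of Theorem \ref{unique}, as follows. By (\ref{trans}) and (\ref{null}),
\begin{equation}
4\pi\,Q^{\rm M}[\xi]\big|_{u=f}=\int\Big[(T-\delta_Yf)\,\mh_f+\tfrac14fPT\Big].
\label{qmf}
\end{equation}
For $Q^\star$, note that $\delta_YC'-4ST'=\delta_Y(C_f)-4ST+2\delta_YSf$, and pair this with $\star C'=\star C_f-2\star Sf$. The two cross terms containing $\delta_Y$ cancel, because the form $\ip{\star A}{\delta_YA'}$ is symmetric in $A$ and $A'$. The terms without $C_f$ vanish by (\ref{null}). Thus
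\begin{equation}
Q^\star[\xi]\big|_{u=f}=\ip{\star C_f}{\delta_Y(C_f)-4ST}.
\label{qsf}
\end{equation}
Both densities are affine in $Df$ and contain no higher derivatives of $f$. Hence $Q^{\rm M}$ and $Q^\star$ have fluxes, as $\QDS$ does by (\ref{flux}).

\subsection{Enumerating the local charges}

\begin{lemma}\label{nine}
The local charges form a nine-dimensional space with basis
\begin{equation}
\begin{gathered}
\int Tm,\qquad \ip{ST}{C},\qquad \ip{ST}{\star C},\qquad \ip{TN}{C},\qquad \ip{TN}{\star C},\\
\int Y^AN_A,\qquad \int(\star Y)^AN_A,\qquad B(Y),\qquad B(\star Y).
\end{gathered}
\label{list}
\end{equation}
\end{lemma}

\begin{proof}
Each of these is invariant under (\ref{lorentz}). Conversely, let $Q$ be a local charge. At $\phi=0$ it is a Lorentz invariant linear functional of $(T,Y)$ with a smooth kernel. Rotation invariance leaves only a multiple of $\int T$, and this is not boost invariant. So $Q$ vanishes at $\phi=0$.

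Let $z=x^1+ix^2$ be a stereographic coordinate and let $\partial=\partial_z$. Rescale all fields to the flat metric $|dz|^2$ with the weights in (\ref{lorentz}), and set
\[
\sigma=C_{11}+iC_{12},\qquad y=Y^1+iY^2,\qquad \mathcal N=N_1-iN_2 .
\]
Then $\star$ multiplies $\sigma$ and $y$ by $i$, and $y$ is a polynomial in $z$ of degree at most two. The maps $z\mapsto z+a$ and $z\mapsto\lambda z$ are Lorentz transformations. Under the second, each quantity acquires a factor $\lambda^h\bar\lambda^{\bar h}$, with the following weights:
\[
\begin{array}{c|cccccc}
 & T & y & \partial & \partial_u^k\sigma & m & \mathcal N\\ \hline
(h,\bar h) & (-\frac12,-\frac12) & (-1,0) & (1,0) & (\frac{k-1}2,\frac{k+3}2) & (\frac32,\frac32) & (2,1)
\end{array}
\]
Complex conjugation exchanges $h$ and $\bar h$.

The fields $\phi$ can be varied freely on the cross-section. The variational derivatives $E_i=\delta Q/\delta\phi_i$ are therefore determined by $Q$ alone, and so they are covariant. Each $E_i$ is linear in the derivatives of $T$ and in $y,\partial y,\partial^2y$ and their conjugates, all of which are independent at a point. The coefficients are smooth functions of $z$ and of finitely many derivatives of $\phi$.

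Translation invariance removes the dependence on $z$. Scale invariance makes each coefficient weighted homogeneous in variables that all have $h+\bar h\ge1$. By Taylor's theorem at $\phi=0$, such a smooth function is a polynomial.

Let $\phi$ have compact support in the plane. We have $Q=\int_0^1dt\int\sum_iE_i(t\phi)\,\phi_i$. After integration by parts this becomes
\[
Q=\int\big[T\mathcal A+\re(y\mathcal B)\big]\,dx^1dx^2,
\]
where $\mathcal A$ and $\mathcal B$ are polynomials in the derivatives of $\phi$ with constant coefficients. Their weights are $(\frac32,\frac32)$ and $(2,1)$, respectively. Both have $h+\bar h=3$, so the table leaves only the following monomials, where a dot denotes $\partial_u$:
\[
\mathcal A:\quad m,\ \ \partial^2\sigma,\ \ \bar\partial^2\bar\sigma,\ \ \sigma\dot{\bar\sigma},\ \ \bar\sigma\dot\sigma;
\qquad\qquad
\mathcal B:\quad \mathcal N,\ \ \bar\partial\dot{\bar\sigma},\ \ \bar\sigma\partial\sigma,\ \ \sigma\partial\bar\sigma .
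\]

The monomials in $\mathcal A$ give the first five charges in (\ref{list}), and $\mathcal N$ gives the next two. The term $\bar\partial\dot{\bar\sigma}$ integrates to zero because $y$ is holomorphic. From
$\delta_Y\sigma=(y\partial+\bar y\bar\partial-\frac12\partial y+\frac32\bar\partial\bar y)\sigma$
we find
\[
B(\star Y)+iB(Y)=2\int y\,(3\bar\sigma\partial\sigma+\sigma\partial\bar\sigma).
\]
Modulo (\ref{list}), therefore, $Q=\re\big[b\int(\partial y)|\sigma|^2\big]$ for some complex constant $b$. Under the Lorentz generator $\varepsilon z^2\partial+\bar\varepsilon\bar z^2\bar\partial$, the integral changes by $-2\varepsilon\int y|\sigma|^2$. Invariance forces $b=0$.

So $Q$ agrees with a combination of (\ref{list}) on compactly supported fields. By locality the two have the same variational derivatives on all fields. Both vanish at $\phi=0$, so they are equal. The flat expressions also show that the nine charges are linearly independent.
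\end{proof}

\subsection{Imposing continuity}

By Lemma \ref{nine}, every local charge is a combination of $\QDS$, $Q^{\rm M}$ and $Q^\star$ plus a remainder
\begin{equation}
Q^{\rm rem}=\ip{ST}{(a_1+a_2\star)C}+\ip{TN}{(a_3+a_4\star)C}+a_5R(\star Y)+a_6B(\star Y).
\end{equation}
The CN modification is the $a_6$ term. We assume that $Q^{\rm rem}$ is continuous at $u=0$ and show that every $a_i$ vanishes.

First take $\xi=(T,0)$. By (\ref{trans}), the only term on $u=f$ that is quadratic in $f$ and contains derivatives of $f$ is
\[
-2\ip{Tf\,\partial_uN}{(a_3+a_4\star)Sf}.
\]
This is a second-order form, with leading part $2\int T[(a_3-a_4\star)\partial_uN]^{AB}D_AfD_Bf$. Since $T$ and $\partial_uN$ are arbitrary, Lemma \ref{second}(a) gives $a_3=a_4=0$.

Next take $\xi=(0,Y)$, so that $T'=-\delta_Yf$, and let $V=\star Y$. On $u=f$, the definitions give
\begin{align*}
R(V)&=\QDS[(0,V)]-Q^{\rm M}[(0,V)]+\frac1{16\pi}\ip{S\delta_Vf}{C'},\\
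B(V)&=Q^\star[(0,V)]-4\ip{S\delta_Vf}{\star C'}.
\end{align*}
By (\ref{null}), we may replace $C'$ by $C_f$ in such pairings. Up to terms already known to be continuous, we therefore have
\[
Q^{\rm rem}=\ip{S\delta_Yf}{\mu C_f}+\ip{S\delta_Vf}{\nu C_f},\qquad \mu=-a_1-a_2\star,\qquad \nu=\frac{a_5}{16\pi}-4a_6\star .
\]
The part quadratic in $f$ is $I(Y,\mu N)+I(\star Y,\nu N)$, where
\[
I(Y,N)=\int fN^{AB}D_AD_B\,\delta_Yf .
\]

For a totally symmetric tensor $a^{ABC}$, integration by parts gives
\[
\int a^{ABC}fD_AD_BD_Cf=\frac32\int(D_Ca^{ABC})D_AfD_Bf+\int\rho f^2
\]
for some function $\rho$. Hence $I(Y,N)$ has the form $\int(s^{AB}D_AfD_Bf+\rho f^2)$. At a point where $N=0$, only the term $a^{ABC}=N^{(AB}Y^{C)}$ contributes to $s^{AB}$, and
\[
s^{AB}k_Ak_B=\tfrac12(Y^CD_CN^{AB})k_Ak_B+(k_AD_BN^{AB})(Y^Ck_C).
\]
Use complex components in an orthonormal frame at that point, with $k=k_1+ik_2$. Then
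\[
s^{AB}k_Ak_B=\re\Big[\tfrac32\,y\,\bar k^2\,\partial\dot\sigma+\bar y\,\big(\tfrac12\bar k^2\,\bar\partial\dot\sigma+|k|^2\,\partial\dot\sigma\big)\Big].
\]
Replacing $\star$ by $i$ turns $\mu$ and $\nu$ into complex numbers. Lemma \ref{second}(a) now requires
\begin{equation}
\re\Big[\tfrac32(\mu+i\nu)\,y\,\bar k^2\,\partial\dot\sigma+(\mu-i\nu)\,\bar y\,\big(\tfrac12\bar k^2\,\bar\partial\dot\sigma+|k|^2\,\partial\dot\sigma\big)\Big]=0 .
\end{equation}
The numbers $y$, $k$, $\partial\dot\sigma$ and $\bar\partial\dot\sigma$ can be chosen independently. Taking $\partial\dot\sigma=0$ gives $\mu-i\nu=0$, and the remaining term then gives $\mu+i\nu=0$. So $a_1=a_2=a_5=a_6=0$, which proves the first statement of Theorem \ref{unique}.

For the second statement, note that reversing the orientation changes the sign of $Q^\star$ and preserves $\QDS$ and $Q^{\rm M}$. In Minkowski spacetime $\QDS$ vanishes, whereas (\ref{qmf}) gives $Q^{\rm M}=\frac1{16\pi}\int fPT$, which is not identically zero. Only multiples of $\QDS$ remain, and the Schwarzschild mass fixes the factor. \qed

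\section{Cross-Section Continuity of the CWY Charges}
\label{cwy}

\begin{theorem}\label{cwythm}
\leavevmode
\begin{enumerate}
\item[(a)] For every rotation or boost $Y$, and all $f,g$ in a slab,
\[
\big|J^{\rm CWY}(Y)|_{u=f}-J^{\rm CWY}(Y)|_{u=g}\big|\le{\rm const}\,\|f-g\|_{L^1}.
\]
Hence $J^{\rm CWY}(Y)$ extends to all bounded measurable cross-sections.
\item[(b)] Let $X\ne0$, and let $\cut$ be any cross-section on which the news is not identically zero. Then $Z^{\rm CWY}(X)$ is unbounded in every uniform neighborhood of $\cut$.
\end{enumerate}
\end{theorem}

Both parts rely on the explicit form of $\G$. Green's functions of this type are classical \cite{IKN}, but we need the constant, so we include a derivation.

\begin{lemma}\label{green}
The operator $\delta_Y\G$ is bounded on $L^1$ and on $L^\infty$. Moreover,
\begin{equation}
\|\G A\|_{L^\infty}\le\frac{\sqrt2}{4\pi}\int|A| .
\label{gbound}
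\end{equation}
\end{lemma}

\begin{proof}
For points $x,x'$ of the unit sphere, let $t=x\cdot x'$ and $\Gamma=\frac1{8\pi}(1-t)\log(1-t)$. The Legendre polynomials $p_\ell$ satisfy
\[
\big((1-t^2)^2p_\ell''\big)''=\lambda_\ell\,p_\ell,\qquad \lambda_\ell=(\ell-1)\ell(\ell+1)(\ell+2),
\]
and $\lambda_\ell$ is the eigenvalue of $P$. For $\ell\ge2$, integration by parts gives
\[
2\pi\lambda_\ell\int_{-1}^1\Gamma\,p_\ell\,dt=\frac14\int_{-1}^1(1-t)(1+t)^2p_\ell''\,dt=1 .
\]
So $\Gamma$ inverts $P$ on the harmonics with $\ell\ge2$. Since $P\G A=2D^AD^BA_{AB}$ and $St=0$, two more integrations by parts give
\[
(\G A)(x)=\frac1{4\pi}\int\frac{A^{AB}D_At\,D_Bt}{1-t},
\]
where the integral and the derivatives refer to $x'$.

Now $|Dt|^2=1-t^2$, and $|A^{AB}v_Av_B|\le|A||v|^2/\sqrt2$ for trace-free $A$. This gives (\ref{gbound}). The $x$-gradient of the kernel is $O(1/{\rm dist}(x,x'))$, which is uniformly integrable in each variable. This gives the bounds on $\delta_Y\G$.
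\end{proof}

\subsection{Estimating $J^{\rm CWY}$}

Let $f_{\le1}$ be the $\ell\le1$ part of $f$. By (\ref{trans}), on $u=f$ we have
\[
c'=\G C_f-2f+2f_{\le1},\qquad R(Y)=\QDS[(0,Y)]+\frac1{4\pi}\int m'\delta_Yf .
\]
Substituting in (\ref{jcwy}) shows that $J^{\rm CWY}(Y)$ exceeds $\QDS[(0,Y)]$ by $\frac1{8\pi}\int m'\delta_Y(\G C_f+2f_{\le1})$. Now insert (\ref{mprime}). The term $P\G C_f$ drops out, by (\ref{null}) and because $S\delta_Yf_{\le1}=0$. We are left with the exact formula
\begin{equation}
J^{\rm CWY}(Y)\big|_{u=f}=\QDS[(0,Y)]\big|_{u=f}+\frac1{8\pi}\int\mh_f\,\delta_Y\big(\G C_f+2f_{\le1}\big).
\label{exact}
\end{equation}

The first term is $L^1$-Lipschitz by (\ref{flux}). On a slab, $\mh_f$ and $C_f$ are uniformly bounded and change pointwise by at most ${\rm const}\,|f-g|$. By Lemma \ref{green},
\begin{equation}
\Big|\int(\mh_f-\mh_g)\,\delta_Y\G C_f\Big|+\Big|\int\mh_g\,\delta_Y\G(C_f-C_g)\Big|\le{\rm const}\,\|f-g\|_{L^1}.
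\label{bilinear}
\end{equation}
The term containing $f_{\le1}$ obeys the same bound, because $f\mapsto\delta_Yf_{\le1}$ is bounded from $L^1$ to $L^\infty$. This proves part (a).

\subsection{Failure of continuity of the center of mass}

Choose the frame so that $\cut$ is $u=0$. We examine the two extra terms in (\ref{com}). Let $W=\star DX$, and note that $\cb'=\G\star C_f$.

Inserting the decomposition of $C_f$ in (\ref{qsf}) gives $Q^\star[(0,W)]=-\int(P\G C_f)\,\delta_W\cb'$. By (\ref{mprime}), the first extra term therefore satisfies
\[
\int2m'\,\delta_W\cb'=2\int\mh_f\,\delta_W\G\star C_f-\tfrac14Q^\star[(0,W)].
\]
This is continuous, by the estimate (\ref{bilinear}) with $\star C$ in place of $C$ and by Theorem \ref{unique}.

For the second extra term, let $\Pi$ be the $L^2$ projection onto divergence-free vector fields. We have $\dv Sf=\frac12D(D^2+2)f$, and so $\Pi\dv C_f=-\frac12\star D(D^2+2)\cb'$. The second extra term thus equals
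\[
-\frac1{32\pi}\int X\,|\Pi\dv C_f|^2 .
\]
Take $f=\Lambda g_n$, where $g_n$ is given by (\ref{gn}) and $\Lambda$ is a constant. Put $k=D\vartheta$, and write $N_{AB}k^B=a\,k_A+b\,(\star k)_A$ on $u=0$. The chain rule gives
\[
\dv C_f=\dv C|_{u=0}+\Lambda\chi\cos(n\vartheta)\,(a\,k+b\star k)+O(1/n).
\]
Up to $O(1/n)$, the $a$ term is the gradient $\Lambda D(ag_n)$, and the $b$ term is the divergence-free field $\Lambda\star D(bg_n)$. So $\Pi$ removes the first and keeps the second, with an $L^2$ error of order $1/n$. The Riemann-Lebesgue lemma now gives
\begin{equation}
\lim_{n\to\infty}Z^{\rm CWY}(X)\big|_{u=\Lambda g_n}-Z^{\rm CWY}(X)\big|_{u=0}
=-\frac{\Lambda^2}{64\pi}\int X\chi^2\,\frac{\big(N^{AB}k_A(\star k)_B\big)^2}{|k|^2}.
\label{jump}
\end{equation}

The zero set of $X$ is a great circle, so there is a point at which both $X$ and $N$ are nonzero. Choose $\vartheta$ so that $k$ is not an eigenvector of $N$ there, and let $\chi$ be supported near that point. The integral in (\ref{jump}) is then nonzero. Since $\Lambda$ is arbitrary, part (b) follows. \qed

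\section{A Continuous Angular Momentum That Respects Killing Fields}
\label{killing}

Suppose that $(0,Y)$ is an axial Killing field. The first term of (\ref{exact}) is then the conserved Komar angular momentum, but the second need not vanish on a cross-section that is not axisymmetric. The reason is that the CWY prescription chooses its generator from the shear alone, and in the presence of news this choice can miss the Killing field.

We choose the generators instead by imposing the electric half of the equation $\Delta_\xi C=0$, which every Killing field satisfies. Define
\begin{equation}
\mathfrak p(\cut)=\big\{\xi:\ \G(\Delta_\xi C|_\cut)=0\big\},\qquad
\eta(\cut)=\frac1{4\pi\sqrt2}\int_\cut|N| .
\end{equation}
This follows the general idea of approximate Killing fields \cite{Mat}. It differs from Moreschi's construction \cite{Mor,MD}, which also needs a bound on the news but solves a nonlinear equation for preferred cross-sections. Our equation is linear and is posed on the given cross-section.

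Neither $\mathfrak p(\cut)$ nor $\eta(\cut)$ depends on the Bondi frame. Indeed, $\delta_Y(C_f)=(\delta_YC)_f+(Y^AD_Af)N_f$, so (\ref{trans}) gives
\[
T'N'+\delta_YC'-2ST'=(\Delta_\xi C)_f .
\]
Under (\ref{lorentz}) the left side transforms as a shear, so the vanishing of its electric part is an invariant condition. The integral $\int|N|$ is invariant under both (\ref{trans}) and (\ref{lorentz}).

We will assume $\eta<1$. In terms of the luminosity $\mathcal P=\frac1{32\pi}\int|N|^2$, the Cauchy-Schwarz inequality gives $\eta^2\le4\mathcal P$. It therefore suffices that $\mathcal P<1/4$ in geometric units.

\begin{theorem}\label{new}
Fix a Bondi frame, and let $\eta(\cut)<1$. For each conformal Killing field $Y$ and each function $\tau$ with $\ell\le1$, there is exactly one $\xi=(T,Y)\in\mathfrak p(\cut)$ with $T_{\le1}=\tau$. In particular, $\dim\mathfrak p(\cut)=10$. Let $\mathcal Q(\tau,Y)$ be the DS charge of this $\xi$ on $\cut$. For rotations $Y$, define the angular momentum to be $J(Y)=\mathcal Q(0,Y)$. Then the following hold.
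\begin{enumerate}
\item[(a)] $J(Y)$ is unchanged if the frame is changed by a supertranslation with no $\ell\le1$ part.
\item[(b)] If the news vanishes on $\cut$, then $\mathcal Q(\tau,0)$ is the Bondi energy-momentum, and in an adapted frame $J(Y)=J^{\rm CWY}(Y)$.
\item[(c)] If $\xi=(T,Y)$ is the limit of a Killing field of the spacetime, then $\mathcal Q(T_{\le1},Y)=\QDS[\xi]$, and this value is the same on all cross-sections with $\eta<1$. In particular, for an axial Killing field with the origin on its axis ($T_{\le1}=0$), $J(Y)$ is the Komar angular momentum on all of them.
\item[(d)] $\mathcal Q(\tau,Y)$ is continuous at $\cut$. More precisely, it is Lipschitz in the $L^2$ norm on the cross-sections in a slab that have $\eta\le\eta_0<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cut$ be $u=f$, and put $\Sigma=\frac12u\psi N+\delta_YC$. Since $\G ST=T-T_{\le1}$, eq.~(\ref{Delta}) shows that the conditions on $T$ are equivalent to
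\begin{equation}
T=\tau+\tfrac12\G\,(TN_f+\Sigma_f).
\label{fixed}
\end{equation}
By (\ref{gbound}), the right side is a contraction of $L^\infty$ with constant $\eta(\cut)$. Hence there is a unique bounded solution $T[f]$. It is smooth, because $\G$ gains two Sobolev derivatives.

(a) A supertranslation $h$ of the frame replaces $T$ by $T-Y^AD_Ah$. A rotation preserves each space of harmonics, so $T_{\le1}$ is unchanged when $h_{\le1}=0$. The same element of $\mathfrak p(\cut)$ is therefore selected.

(b) If $Y=0$ and $N_f=0$, then (\ref{fixed}) gives $T=\tau$. For a rotation with $\tau=0$, in an adapted frame it gives $T=\frac12\G\delta_YC=\frac12\delta_Yc$. Substituting in (\ref{ds}) yields (\ref{jcwy}).

(c) A Killing field extends to a BMS generator $\xi$ \cite{AX}. Its flow carries a Bondi frame to another with the same shear, so $\Delta_\xi C=0$ everywhere. Thus $\xi\in\mathfrak p(\cut)$ for every $\cut$, and by uniqueness it is the selected generator. Its flux (\ref{flux}) vanishes. For an axial Killing field, the DS charge is the Komar integral \cite{AK}.

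(d) By (\ref{fixed}) and (\ref{gbound}), $T[f]$ is uniformly bounded on the stated set of cross-sections. Subtracting the equations for $f$ and $g$ gives
\[
(1-\eta_0)\,\|T[f]-T[g]\|_{L^\infty}\le{\rm const}\,\big\|T[g](N_f-N_g)+\Sigma_f-\Sigma_g\big\|_{L^1}\le{\rm const}\,\|f-g\|_{L^1}.
\]
So $A[f]=T[f]N_f+\Sigma_f$ is bounded and depends Lipschitz continuously on $f$ in $L^2$. The same holds for $ST[f]=\frac12S\G A[f]$ as an element of $L^2$, because $S\G$ is the orthogonal projection onto electric tensors. Finally, (\ref{ds}) and (\ref{mprime}) give
\[
\mathcal Q(\tau,Y)=\QDS[(0,Y)]\big|_{u=f}+\frac1{4\pi}\int T[f]\,\mh_f+\frac1{16\pi}\ip{ST[f]}{C_f},
\]
and each term is $L^2$-Lipschitz. Since $\eta$ is itself continuous, all cross-sections uniformly close to $\cut$ lie in such a set.
\end{proof}

The construction has two limitations. We make no claim for $\eta\ge1$, where (\ref{fixed}) might fail to have a unique solution. Also, on a radiating cross-section $\mathfrak p(\cut)$ need not be closed under the Lie bracket, and its elements with $Y=0$ are translations deformed by the news. A change of origin then shifts $J$ by a charge $\mathcal Q(\tau,0)$, which differs from the Bondi momentum by terms that vanish with the news.

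\end{document}
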